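\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\en}{\mathscr{E}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{The largest spectral gap of a quantum graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how large the spectral gap $k_1$ of a quantum graph of total length one can be made by choosing its edge lengths. For a graph with $\beta$ independent cycles and $E_l$ leaves we prove that $k_1\le\pi(\beta+\frac{E_l}{2}+1)$, with equality only for equilateral mandarins. This determines the supremal gap of every graph to within $\pi$. Band and L\'evy conjectured that the supremum is always attained by a stower or a mandarin. We disprove this for each $\beta\ge1$ by a graph with two leaves. We prove it for all graphs with at least $\min(\beta+2,1000)$ leaves, and for all leafless graphs which split into two induced trees.
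\end{abstract}

\maketitle

\section{Introduction}

The total length of a metric graph does not bound its spectral gap from above, so any upper bound has to involve the shape of the graph. A natural problem is to fix the underlying discrete graph, normalize the total length to one, and maximize the gap over the edge lengths. Band and L\'evy \cite{BL} posed this problem together with the corresponding minimization problem. They solved the latter and left the former with an explicit conjecture, which is the subject of this paper.

Let $k_n^2$ be the $n$th positive eigenvalue of a graph with $E$ edges, $E_l$ leaves and first Betti number $\beta$. Kennedy, Kurasov, Malenov\'a and Mugnolo proved that $k_1\le\pi E$ for $E\ge2$ \cite{KKMM}, and Rohleder found better bounds for trees \cite{Roh}. Band and L\'evy maximized the gap for trees, for stowers and for certain gluings of graphs, and obtained $k_1\le\pi(E-\frac{E_l}2)$ apart from a few small graphs. Ariturk \cite{Ari} gave a bound in terms of $\beta$ and $E_l$ alone. He also found the exact supremum for $K_4$, and for graphs without loops or leaves which become trees when one vertex is deleted. Berkolaiko, Kennedy, Kurasov and Mugnolo \cite{BKKM} improved his general bound to
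\begin{equation}\label{eq:BKKM}
k_n\le\pi\Big(\frac{3\beta}2+\frac{E_l}2+n-1\Big).
\end{equation}
Kurasov and Serio showed that \eqref{eq:BKKM} is attained for suitable high eigenvalues \cite{KS}. To our knowledge it has remained the best bound of its kind for the spectral gap as well. Upper bounds in terms of other quantities, such as the genus or the girth, are studied in \cite{Plu,BKKM2,Mug}.

\subsection{Discrete graphs}
Let $\G$ be a finite connected graph with $V$ vertices and $E\ge1$ edges, possibly with loops and multiple edges. We write $d_v$ for the degree of $v$, $E_l$ for the number of vertices of degree one, and $\beta=E-V+1$. Such vertices, and also the edges ending at them, are called leaves.

A \emph{bond} is the set of edges joining two complementary vertex sets, each of which induces a connected subgraph. We denote by $b$ the largest size of a bond in a subdivision of $\G$. The two sides of a bond contain at least $V-2$ edges, so $b\le\beta+1$. Equality means that the vertices (of a subdivision) split into two sets which induce trees.

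\subsection{Quantum graphs and their supremizers}
We use the terminology of \cite{BL}. Assigning a length $l_e>0$ to each edge gives a metric graph $\Gamma$. It is a \emph{Neumann graph} when equipped with the operator $-d^2/dx^2$ on continuous functions whose outgoing derivatives sum to zero at each vertex \cite{BK}. Its eigenvalues are $k_n^2$, where $0=k_0<k_1\le k_2\le\dots$, and $k_1$ is called the spectral gap. Vertices of degree two may be inserted or suppressed freely.

Edges of length zero are understood to be contracted. With this convention $k_n$ is continuous on the closed simplex $\{l_e\ge0,\ \sum_e l_e=1\}$; see \cite[Appendix A]{BL} and \cite{BLS}. We denote its maximum by $k_n^{\sup}(\G)$. A metric graph attaining $k_1^{\sup}(\G)$ is a \emph{supremizer} of $\G$.

\begin{example}\label{ex:stower}
A \emph{stower} consists of loops and leaves attached to one central vertex. It is equilateral if all leaves have a common length and all loops twice that length. Contracting a spanning tree of $\G$, except for the leaves of $\G$, gives a stower with $\beta$ loops and $E_l$ leaves. The equilateral one has $k_1=\pi(\beta+\frac{E_l}2)$.
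\end{example}

\begin{example}
A \emph{mandarin} consists of two vertices joined by parallel edges. Contracting both sides of a largest bond gives a mandarin with $b$ edges. The equilateral one has $k_1=\pi b$.
\end{example}

The conjecture of \cite[Section 9]{BL} is that every graph has a supremizer of one of these two kinds, that is,
\begin{equation}\label{eq:conj}
k_1^{\sup}(\G)=\pi\max\Big\{\beta+\frac{E_l}2,\ b\Big\}.
\end{equation}

\section{Main Results}

\subsection{A global upper bound (sections \ref{sec:coupled}, \ref{sec:extremal}, \ref{sec:mandarins})}

\begin{thm}\label{thm:main}
For every graph $\G$ and every $n\ge1$,
\[
\pi\Big(\beta+\frac{E_l}2+n-1\Big)\le k_n^{\sup}(\G)\le\pi\Big(\beta+\frac{E_l}2+2n-1\Big).
\]
In particular, every connected Neumann graph of total length one satisfies
\begin{equation}\label{eq:main}
k_1\le\pi\Big(\beta+\frac{E_l}2+1\Big).
\end{equation}
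Equality holds in \eqref{eq:main} if and only if the graph is an equilateral mandarin with at least two edges.
\end{thm}

The lower bound is elementary. It shows that the coefficients of $\beta$ and $E_l$ in the upper bound are optimal. The upper bound improves \eqref{eq:BKKM} whenever $\beta>2n$, and it proves \eqref{eq:conj} for all graphs up to an additive error of $\pi$.

\begin{cor}\label{cor:leafless}
If $\G$ has no leaves, then $k_1^{\sup}(\G)\le\pi(\beta+1)$, with equality if and only if $b=\beta+1$. In that case every supremizer is the equilateral mandarin with $\beta+1$ edges.
\end{cor}

This contains both of the exact results of \cite{Ari} quoted above. It also solves the maximization problem for $K_{3,3}$, the cube and the Petersen graph, whose supremal gaps are $5\pi$, $6\pi$ and $7\pi$.

\subsection{Graphs supremized by stowers (sections \ref{sec:mandarins}, \ref{sec:leaves})}

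\begin{thm}\label{thm:stower}
The equilateral stower is a supremizer of $\G$, so that $k_1^{\sup}(\G)=\pi(\beta+\frac{E_l}2)$, in each of the following cases.
\begin{enumerate}
\item $3b\le2\beta+E_l+1$. This holds in particular if $E_l\ge\beta+2$.
\item $E_l\ge1000$.
\end{enumerate}
\end{thm}

For $\beta=0$ the first part recovers the value found for trees in \cite{BL}. The point of the second part is that its threshold is independent of the graph. We have not optimized it.

\subsection{A supremizer of a new kind (section \ref{sec:counter})}

For $\beta\ge1$ let $\G_\beta$ be obtained from a triangle $uwy$ by replacing the edge $wy$ with $\beta$ parallel edges and attaching one leaf at $u$ and one at $w$. It has Betti number $\beta$, and the right-hand side of \eqref{eq:conj} is $\pi(\beta+1)$.

\begin{thm}\label{thm:counter}
For every $\beta\ge1$,
\[
k_1^{\sup}(\G_\beta)\ge\pi\beta+4\arctan\sqrt2>\pi(\beta+1.216),
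\]
so that \eqref{eq:conj} is false. For $\beta=1$ the first inequality is an equality.
\end{thm}

Our starting point is a known property of extremal metrics: they carry a family of eigenfunctions whose total energy is the same on all edges. For a simple eigenvalue this is in \cite[Section 5]{BL}, where it is used to express $k_1/\pi$ as a number of zeros. For multiple eigenvalues it is due to Cao \cite{Cao}, following Nadirashvili \cite{Nad} and El Soufi and Ilias \cite{EI}. We count the zeros of a random combination of these eigenfunctions, in the spirit of the formulas of Crofton and Kac \cite{EK}. This recovers the eigenvalue up to an error at each vertex. The main new step is to optimize also over a family of vertex conditions, chosen so that all these errors have a favourable sign at the optimum.

\section{Coupled graphs\label{sec:coupled}}

From now on we fix the eigenvalue to be one and let the total length $L$ vary. Each edge has two \emph{half-edges}. For a half-edge $h$, we write $f(h)$ for the value of $f$ at the corresponding end of the edge, and $f'(h)$ for its derivative there, directed into the edge.

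\begin{defn}
A \emph{coupled graph} $\Gamma$ is a finite metric graph, not necessarily connected, with a \emph{coupling} $s_h\in[0,1]$ on each half-edge. We call $h$ \emph{strong} if $s_h=1$ and \emph{weak} otherwise. Put
\[
m_v:=\min\{2,\ \text{number of strong half-edges at }v\},\qquad
\kappa:=\frac12\sum_v(d_v-m_v).
\]
Let $\D$ be the space of real, edgewise $H^1$ functions $f$ for which there are numbers $f_v$ with $f(h)=s_hf_v$ for all $h$ at $v$. On $\D$ consider
\[
Q(f):=\int_\Gamma(f'^2-f^2)\,dx .
\]
The \emph{index} $\ind\Gamma$ is the largest dimension of a subspace on which $Q$ is negative definite.
\end{defn}

These are weighted versions of the Neumann conditions, of the scale-invariant type described in \cite{BK}. The kernel $\N$ of $Q$ consists of those $f\in\D$ with $f''=-f$ and $\sum_{h\text{ at }v}s_hf'(h)=0$ for every $v$. A connected Neumann graph has $s\equiv1$, and for it
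\begin{equation}\label{eq:neumann}
\kappa=\beta+\frac{E_l}2-1,\qquad \ind\Gamma\le n\iff k_n\ge1 .
\end{equation}

Since $Q$ is a compact perturbation of the squared $H^1$ norm, there is a $Q$-orthogonal decomposition $\D=\D_-\oplus\N\oplus\D_+$. Here $\dim\D_-=\ind\Gamma$, $\N$ is finite dimensional, and $Q$ is coercive on $\D_+$. Projecting a subspace $U$ to $\D_-$ shows that
\begin{equation}\label{eq:dim}
Q\le0\text{ on }U\ \text{ and }\ U\cap\N=\{0\}\quad\Longrightarrow\quad\dim U\le\ind\Gamma .
\end{equation}

For a fixed discrete graph, the set $\{\ind\le n\}$ is closed in the space of positive lengths and couplings. Indeed, a negative subspace persists after rescaling the edges and correcting the end values by small affine functions. Moreover $\kappa$ is lower semicontinuous, since weak half-edges stay weak under small perturbations.

\begin{lem}\label{lem:contract}
For each edge $e$ of a coupled graph $\Gamma$ there is a coupled graph $\Gamma/e$, made of the remaining edges, whose index and $\kappa$ do not exceed those of $\Gamma$.
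\end{lem}

\begin{proof}
If $e$ is a loop, delete it and set all couplings at its vertex to zero. Otherwise let $e$ have couplings $\sigma\le\tau$ at its ends $u$ and $w$, respectively. If $\tau=0$, delete $e$. If $\tau>0$, delete $e$, multiply the couplings at $w$ by $\sigma/\tau$, and merge $w$ with $u$. Isolated vertices are discarded.

In each case a function in the new domain extends to $\D$ by a constant on $e$. This does not increase $Q$, so $\ind(\Gamma/e)\le\ind\Gamma$. As $\kappa=E-\frac12\sum_vm_v$, it remains to see that $\sum_vm_v$ drops by at most two. This is clear except after merging. There, the strong half-edges at $u$ all survive if $\sigma<1$, while only the two halves of $e$ are lost if $\sigma=\tau=1$.
\end{proof}

Call $f\in\N$ \emph{full} if it does not vanish identically on any edge. For such $f$ put
\[
\mu(f):=\#\{\text{zeros of $f$ in the interiors of edges}\}+\tfrac12\#\{h:f(h)=0\}.
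\]

\begin{lem}\label{lem:nodal}
If $\ind\Gamma\le n$ and $f\in\N$ is full, then $\mu(f)\le\kappa+2n$.
\end{lem}

\begin{proof}
Insert a vertex with two strong half-edges at each interior zero. This changes neither side. A vertex having some positive coupling is called a \emph{zero} if $f_v=0$, and \emph{live} otherwise. Let $z$ be the number of zeros. For a live $v$, let $d_v^+$ be the number of its half-edges with positive coupling.

Detach from its vertex every half-edge with $f(h)=0$, turning it into a free end. The resulting components $\Omega$ are the \emph{nodal domains}, and $f$ has a constant sign on each. Let $\Omega$ have $D_\Omega$ free ends and Betti number $\beta_\Omega$. By Euler's formula, with sums over the live vertices of $\Omega$,
\begin{equation}\label{eq:delta}
\delta_\Omega:=\sum_{v\in\Omega}(d_v^+-m_v)=D_\Omega-2+2\beta_\Omega+\sum_{v\in\Omega}(2-m_v)\ \ge\ (D_\Omega-2)_+ ,
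\end{equation}
where we also used $d_v^+\ge m_v$. Since $2\mu(f)=\sum_vd_v-\sum_{v\text{ live}}d_v^+$, we have
\begin{equation}\label{eq:mu}
\mu(f)\le\kappa+z-\frac12\sum_\Omega\delta_\Omega .
\end{equation}
It therefore suffices to prove
\begin{equation}\label{eq:z}
z\le2n+\frac12\sum_\Omega(D_\Omega-2)_+ .
\end{equation}

Define a matrix with rows indexed by zeros and columns by nodal domains,
\[
A_{v\Omega}:=\sum_{h\text{ at }v,\ h\in\Omega}s_hf'(h).
\]
Let $f_\Omega\in\D$ equal $f$ on $\Omega$ and vanish elsewhere. Integration by parts gives $Q(f_\Omega,g)=-\sum_vA_{v\Omega}g_v$ for $g\in\D$. Hence $Q$ vanishes on the span of the $f_\Omega$, and $\sum c_\Omega f_\Omega\in\N$ only if $Ac=0$. By \eqref{eq:dim}, $\operatorname{rank}A\le n$.

As $f$ is full, the derivatives appearing in one entry of $A$ are nonzero and have the same sign. So each row is nonzero. Each row sums to zero, and thus has at least two nonzero entries. Column $\Omega$ has at most $D_\Omega$ nonzero entries.

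Order the columns uniformly at random, and let $N_\Omega$ count the rows whose first nonzero entry lies in column $\Omega$. Then $N_\Omega\le D_\Omega$ and $\mathbb EN_\Omega\le D_\Omega/2$, so by convexity $\mathbb E(N_\Omega-2)_+\le\frac12(D_\Omega-2)_+$. The columns with $N_\Omega>0$ are linearly independent, so there are at most $n$ of them. Therefore
\[
z=\sum_\Omega N_\Omega\le2n+\sum_\Omega(N_\Omega-2)_+ ,
\]
and taking expectations gives \eqref{eq:z}.
\end{proof}

\section{Extremal coupled graphs\label{sec:extremal}}

Let $F=(f_1,\dots,f_r)$ be a vector of functions in $\N$. The quantities
\[
\en_e:=|F|^2+|F'|^2,\qquad W_e:=\big(|F|^2|F'|^2-\langle F,F'\rangle^2\big)^{1/2}
\]
are constant along each edge $e$. The first is the \emph{energy} of $F$ on $e$. For a half-edge $h$ put
\[
\rho_h:=|F(h)|^2,\qquad P_h:=\langle F(h),F'(h)\rangle .
\]
The vertex conditions give $\sum_{h\text{ at }v}P_h=0$. We call $F$ \emph{balanced} at $v$ if $P_h=0$ on the weak half-edges at $v$, and the values of $P_h$ on the $j$ strong ones are $p,\dots,p,-(j-1)p$, in some order, with $p\ge0$.

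We state the first-order condition in the generality needed in section \ref{sec:leaves}. Suppose that at some vertices, possibly none, one strong half-edge has been designated as the \emph{parent}. A vector $\xi=(\xi_h)$ is \emph{admissible} if it is nonnegative on strong half-edges, vanishes on parents, and vanishes on at least $m_v$ strong half-edges at each $v$. Given also $\eta\in\mathbb R^E$, let $\Gamma_t$ have lengths $l_e+t\eta_e$ and couplings $s_he^{-t\xi_h}$. For small $t>0$ this is a coupled graph with the same $\kappa$.

\begin{lem}\label{lem:first}
Let $\ind\Gamma\le n$ and let $0<\alpha_e^-\le\alpha_e^+$. Put $\Phi(\eta):=\sum_e\min(\alpha_e^-\eta_e,\alpha_e^+\eta_e)$. Assume that there is no pair $(\eta,\xi)$, with $\Phi(\eta)>0$ and $\xi$ admissible, such that $\ind\Gamma_t\le n$ for all small $t>0$. Then there is a vector $F$ of functions in $\N$ such that
\begin{enumerate}
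\item $\alpha_e^-\le\en_e\le\alpha_e^+$ on every edge;
\item $P_h=0$ on every weak half-edge;
\item at each vertex, either $F$ is balanced, or there is a parent and $P_h\le0$ on all other half-edges.
\end{enumerate}
If the assumption is made only for $\xi=0$, there is still an $F$ satisfying {\rm(1)}.
\end{lem}

\begin{proof}
We first compute the variation of $Q$. Let $\zeta$ be the edgewise affine function with end values $\xi_h$. Multiplying by $e^{-t\zeta}$ and stretching the edges maps $\D$ isomorphically onto the domain of $\Gamma_t$. The form of $\Gamma_t$ pulls back to a smooth family $Q_t$ of bounded forms on $\D$. For $f\in\N$, integration by parts gives
\[
\dot Q_0(f)=2\sum_h\xi_hP_h(f)-\sum_e\eta_e\en_e(f).
\]
Suppose that $\dot Q_0$ is positive definite on $\N$. For $f\in\N$, $g\in\D_+$ and small $t>0$,
\[
Q_t(f+g)\ge ct\|f\|^2+c\|g\|^2-Ct\|f\|\|g\|
\]
with constants $c,C>0$. So $Q_t\ge0$ on $\N\oplus\D_+$ and $\ind\Gamma_t\le n$ for small $t$. By assumption this cannot happen when $\Phi(\eta)>0$ and $\xi$ is admissible. In particular $\N\ne\{0\}$.

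Identify $F$ with the positive semidefinite tensor $K=\sum_if_i\otimes f_i$, on which $\en_e$ and $P_h$ depend linearly. The set $\mathcal K$ of such tensors satisfying (1) is compact and convex. Fix an admissible $\xi$. The forms
\[
2\tau\sum_h\xi_hP_h-\sum_e\eta_e\en_e,\qquad\tau\ge0,\quad\Phi(\eta)>0,
\]
make up a convex cone containing no positive definite form on $\N$. By separation there is a positive semidefinite $K\ne0$ with $\sum\xi_hP_h(K)\le0$, and with $\sum\eta_e\en_e(K)\ge0$ whenever $\Phi(\eta)\ge0$. Now $\Phi(\eta)$ is the minimum of $\langle\alpha,\eta\rangle$ over $\alpha$ in the box $\prod_e[\alpha_e^-,\alpha_e^+]$. By duality, the nonzero vector $(\en_e(K))_e$ lies in the cone over this box. After rescaling $K$ we obtain
\begin{equation}\label{eq:sep}
\min_{K\in\mathcal K}\sum_h\xi_hP_h(K)\le0\qquad\text{for each admissible }\xi .
\end{equation}
The case $\xi=0$ shows that $\mathcal K\neq\emptyset$, which is the last assertion of the lemma.

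The admissible vectors do not form a convex set, so we use a fixed point to select a single $K$. For $K\in\mathcal K$ define $\xi(K)$ by
\[
\xi_h=P_h\ \text{ if $h$ is weak},\qquad\xi_h=0\ \text{ if $h$ is a parent},\qquad\xi_h=(P_h-p_v)_+\ \text{ for the other $h$ at $v$}.
\]
If $v$ has no parent, $p_v$ is the positive part of the $m_v$-th smallest value of $P$ on its strong half-edges. If $v$ has a parent, $p_v$ is the positive part of the smallest value of $P$ on its other strong half-edges. Then $\xi(K)$ is admissible and continuous in $K$. Also $\xi_hP_h\ge0$, with equality only if $\xi_h=0$.

There is $K^*\in\mathcal K$ which minimizes the linear function $K\mapsto\sum\xi_h(K^*)P_h(K)$ on $\mathcal K$. This is the variational inequality of Hartman and Stampacchia \cite{HS}: apply Brouwer's theorem to the map sending $K$ to the point of $\mathcal K$ nearest to $K-\sum\xi_h(K)\nabla P_h$. By \eqref{eq:sep}, $\sum\xi_h(K^*)P_h(K^*)\le0$, and hence $\xi(K^*)=0$.

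This gives (2). If $p_v>0$, all strong half-edges at $v$ but at most one have $P_h=p_v$, so $K^*$ is balanced at $v$. If $p_v=0$, then $P_h\le0$ on all half-edges other than the parent. When there is no parent they all vanish, as their sum is zero. This gives (3).
\end{proof}

Next we express the total length through $F$. For a half-edge $h$ of $e$ put
\[
\gamma_h:=\arctan\frac{P_h}{\rho_h+W_e}\ \text{ if }\rho_h>0,\qquad\gamma_h:=0\ \text{ if }\rho_h=0,\qquad c_v:=\sum_{h\text{ at }v}\gamma_h .
\]

\begin{lem}\label{lem:average}
Let $F$ have positive energy on all edges, and let $f=\langle\omega,F\rangle$ with $\omega$ a standard Gaussian vector. Then $f$ is almost surely full, and
\begin{equation}\label{eq:average}
L=\pi\,\mathbb E\mu(f)+\sum_vc_v .
\end{equation}
Moreover, $\gamma_h+\gamma_{h'}\le l_e$ if $h,h'$ are the halves of $e$.
\end{lem}

\begin{proof}
Almost surely $f$ is full, and $f(h)=0$ only where $\rho_h=0$. Along an edge, $\arctan(f'/f)$ decreases at unit speed and jumps by $\pi$ at each zero. Hence
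\begin{equation}\label{eq:phase}
l_e=\pi\mu_e(f)+\sum_{h\in e,\ f(h)\ne0}\arctan\frac{f'(h)}{f(h)},
\end{equation}
where $\mu_e(f)\ge0$ is the contribution of $e$ to $\mu(f)$. If $\rho_h>0$, the ratio $f'(h)/f(h)$ has the Cauchy distribution with centre $P_h/\rho_h$ and scale $W_e/\rho_h$, which is a point mass if $W_e=0$. The bounded harmonic extension of $\arctan x$ to the upper half-plane is $\arctan\frac{x}{1+y}$. By the Poisson formula, $\mathbb E\arctan(f'(h)/f(h))=\gamma_h$. Both claims follow by averaging \eqref{eq:phase}.
\end{proof}

If $\en_e=1$ and $\rho_h>0$, then
\begin{equation}\label{eq:sin}
W_e^2=\rho_h(1-\rho_h)-P_h^2\le\frac14,\qquad\sin\gamma_h=\frac{P_h}{\sqrt{\rho_h(1+2W_e)}} .
\end{equation}
For fixed $\rho_h$, the angle $\gamma_h$ is therefore an odd increasing function of $P_h$. For $P_h>0$ both $\sin\gamma_h/P_h$ and $\gamma_h/\sin\gamma_h$ increase strictly, so $\gamma_h/P_h$ does too. Since the strong half-edges at a vertex share the value of $\rho_h$, we obtain the following.

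\begin{lem}\label{lem:sign}
If $F$ is balanced at $v$ and has energy one on the adjacent edges, then $c_v\le0$. The inequality is strict if $j\ge3$ and $p>0$.
\end{lem}

\begin{thm}\label{thm:coupled}
Let $n\ge0$. Every coupled graph with $\ind\Gamma\le n$ satisfies $L\le\pi(\kappa+2n)$.
\end{thm}

\begin{proof}
Take a counterexample with the fewest edges, and let $\varepsilon>0$ be its value of $J:=L-\pi(\kappa+2n)$. On the same discrete graph consider all lengths and couplings with $\ind\le n$ and $J\ge\varepsilon$. By Lemma \ref{lem:contract} and minimality they satisfy $l_e\ge\varepsilon$. They also satisfy $l_e\le(n+1)\pi$, since a longer edge supports a negative subspace of dimension $n+1$. This set is therefore compact, and the upper semicontinuous function $J$ attains its maximum on it.

At a maximum, Lemma \ref{lem:first} applies with no parents and $\alpha_e^\pm=1$. It gives an $F$ of energy one which is balanced everywhere. Lemmata \ref{lem:average}, \ref{lem:sign} and \ref{lem:nodal} yield
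\begin{equation}\label{eq:chain}
L=\pi\,\mathbb E\mu(f)+\sum_vc_v\le\pi(\kappa+2n),
\end{equation}
a contradiction.
\end{proof}

\section{Mandarins and stowers as supremizers\label{sec:mandarins}}

We record a form of Courant's theorem.

\begin{lem}\label{lem:adjacent}
Let $\Gamma$ be a connected Neumann graph with $k_1=1$, and let $f\in\N$ be full. Then every nodal domain of $f$ is adjacent to every zero of $f$.
\end{lem}

\begin{proof}
The function $f$ has mean zero, so it has a zero. The matrix $A$ in the proof of Lemma \ref{lem:nodal} has rank at most one and no vanishing row. By connectedness it has no vanishing column. Hence none of its entries vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound follows from Theorem \ref{thm:coupled} and \eqref{eq:neumann}, after scaling so that $k_n=1$. For the lower bound take the stower of Example \ref{ex:stower} with loops of length $\pi$ and leaves of length $\frac\pi2$, and lengthen one edge by $(n-1)\pi$. On the functions vanishing at the centre, $Q$ has index $n-1$. So $k_n\ge1$, while $L=\pi(\beta+\frac{E_l}2+n-1)$.

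Equilateral mandarins with at least two edges give equality in \eqref{eq:main}. Conversely, let $\Gamma$ be a connected Neumann graph with $k_1=1$ and $L=\pi(\kappa+2)$. A circle is a mandarin with two edges, so we may assume that $\Gamma$ has no vertices of degree two. By Theorem \ref{thm:coupled}, $\Gamma$ maximizes $L-\pi\kappa$ among coupled graphs of index at most one. We thus get a balanced $F$ of energy one with equality in \eqref{eq:chain}. So all $c_v$ vanish, and almost surely \eqref{eq:delta}--\eqref{eq:z} are equalities.

In particular $z\ge2$, and $D_\Omega\ge z$ by Lemma \ref{lem:adjacent}. Equality in \eqref{eq:delta} then shows that no nodal domain contains a cycle or a vertex of $\Gamma$ of degree one. A full function cannot vanish at such a vertex, so $\Gamma$ has no leaves. Let $U$ be the span of the components of $F$. Positivity on a cycle is an open condition, so
\begin{equation}\label{eq:nocycle}
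\text{no function in $U$ is strictly positive on a whole cycle.}
\end{equation}
Whenever all nodal domains of a full function are paths joining the same two zeros, each has length $\pi$ and we are done.

Equality in \eqref{eq:z} reads $2(z-2)=\sum_\Omega(D_\Omega-2)$. If $z=2$, all $D_\Omega$ equal two and the domains are such paths. Otherwise there are exactly two domains, both with $D_\Omega=z$. Then all zeros have degree two, so $F$ vanishes at no vertex of $\Gamma$. All degrees are at least three, so Lemma \ref{lem:sign} gives $P_h=0$ for all $h$. By \eqref{eq:sin} and connectedness, $W_e$ has a common value $W$.

Suppose that $W=0$. Then $\rho_h=1$ and $F'(h)=0$ for all $h$. All lengths are multiples of $\pi$, and those of loops are even multiples. As $L=\pi(E-V+2)$ and $\Gamma$ is not a circle, this forces $V=2$, no loops, and $l_e=\pi$ for all $e$.

Suppose that $W>0$. Then $F$ vanishes nowhere, and $U$ restricts to a two-dimensional space on every edge. We can therefore choose a full $f\in U$ which vanishes at some vertex of $\Gamma$. No nodal domain of $f$ reaches a zero through two half-edges, since otherwise a small perturbation of $\pm f$ would violate \eqref{eq:nocycle}. So there are at least three domains, and we may assume that two of them are positive. If $f$ had three or more zeros, some $g\in U$ would be positive at two of them. By Lemma \ref{lem:adjacent} there is a cycle through these two zeros and the two positive domains, and $f+\varepsilon g$ would be positive on it. Hence each domain is a tree with at most two free ends and no other leaves. The domains are thus paths joining the same two zeros.
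\end{proof}

Contracting edges of a Neumann graph increases neither $\kappa$ nor $b$. It does not increase the index either, since functions extend to the contracted edges by constants.

\begin{proof}[Proof of Corollary \ref{cor:leafless}]
The bound is \eqref{eq:main}, and it is attained if $b=\beta+1$. If it is attained, then every supremizer gives equality in \eqref{eq:main} for its own topology. It is therefore the equilateral mandarin with $\beta+1$ edges, and $b\ge\beta+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stower}, part {\rm(1)}]
We prove that for every graph
\begin{equation}\label{eq:bond}
k_1^{\sup}(\G)\le\pi\max\Big\{\kappa+1,\ b+\frac\kappa3\Big\}.
\end{equation}
This suffices, because the hypothesis says that $b+\frac\kappa3\le\kappa+1$.

Let $\Gamma$ be a supremizer, scaled so that $k_1=1$. By monotonicity of $\kappa$ and $b$ we may assume that its lengths are positive. The last assertion of Lemma \ref{lem:first} gives an $F$ of energy one. Let $f$ be a full combination of its components.

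Suppose that $f$ has a single zero $w$, which we make a vertex. At any other vertex $v$, the angles $\theta_h=\arctan(f'(h)/f(h))$ satisfy $\sum\tan\theta_h=0$. If $d_v\ge2$, two of them have a nonpositive sum, and if $d_v=1$ the angle vanishes. So $\sum\theta_h\le\frac\pi2(d_v-m_v)$. Summing \eqref{eq:phase} gives
\[
L\le\frac\pi2d_w+\frac\pi2\sum_{v\ne w}(d_v-m_v)=\pi(\kappa+1).
\]

We may thus assume that every such $f$ has at least two zeros. Subdivide $\Gamma$ at the zeros, and then once more inside each edge. Split the zeros into two nonempty sets $Z_1,Z_2$, and the nodal domains into two nonempty families $O_1,O_2$. By Lemma \ref{lem:adjacent}, both partitions
\[
(Z_1\cup O_1,\ Z_2\cup O_2),\qquad(Z_1\cup O_2,\ Z_2\cup O_1)
\]
define bonds. Each of the $2\mu(f)$ edges at the zeros belongs to exactly one of them, so $\mu(f)\le b$. Lemma \ref{lem:angle} of the appendix gives $\sum_vc_v\le\frac\pi3\kappa$. Now \eqref{eq:average} yields $L\le\pi(b+\frac\kappa3)$.
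\end{proof}

\section{Graphs with many leaves\label{sec:leaves}}

A coupled graph is \emph{rooted} if it has a distinguished edge $e_0$, both of whose halves are strong, joining a vertex of degree one to a vertex $o$. We require its length to be $\frac\pi2-a$ with $a\ge0$.

\begin{lem}\label{lem:long}
A rooted graph with $\ind\Gamma\le1$ and $a=0$ satisfies $L\le\pi(\kappa+1)$. So does a Neumann graph with $k_1\ge1$ and a leaf of length at least $\frac\pi2$.
\end{lem}

\begin{proof}
Let $u$ be the sine of the distance to $o$ on $e_0$, and zero elsewhere. Then $Q(u,g)=-g_o$ for $g\in\D$, so $Q(u)=0$ and $u\notin\N$. By \eqref{eq:dim}, $Q(g)\ge0$ whenever $g_o=0$. Setting all couplings at $o$ to zero thus gives a graph of index zero, and raises $\kappa$ by at most one. Apply Theorem \ref{thm:coupled} with $n=0$. The second claim follows by subdividing the leaf.
\end{proof}

The key to part (2) of Theorem \ref{thm:stower} is that this lemma is stable, uniformly in the graph.

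\begin{prop}\label{prop:stable}
A connected Neumann graph with $k_1\ge1$ and a leaf of length $\frac\pi2-a$, $a\ge0$, satisfies $L\le\pi(\kappa+1)+999a$.
\end{prop}

We again optimize over couplings, with a penalty which prevents the leaf from being detached. In a rooted graph consider nontrivial non-backtracking walks in $\Gamma\setminus e_0$ starting at $o$. Let $R_*\in(0,\infty]$ be the least of the following numbers: the lengths of walks whose last half-edge is weak, and half the lengths of walks returning to $o$. Put $R:=\min(R_*,\frac1{10})$. Balls and shortest paths below are taken in $\Gamma\setminus e_0$, from $o$.

Two different non-backtracking paths from $o$ to the same point produce a returning walk whose length is at most the sum of theirs. This has three consequences.
\begin{enumerate}
\item[(a)] The open ball of radius $R_*$ is a tree. Each of its vertices other than $o$ is entered through a strong half-edge, its \emph{parent}. The parent of $o$ is its half-edge $h_0$ on $e_0$. The other half-edges at these vertices lead away from $o$ and are called \emph{children}.
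\item[(b)] If $R_*<\infty$, there is a point at distance $R_*$ at which a shortest path arrives through a weak half-edge, or two shortest paths arrive from different directions.
\item[(c)] A walk realizing $R_*$ consists of one or two shortest paths. So $R_*$ is a minimum of finitely many linear forms in the lengths, with coefficients in $[0,1]$. As weak half-edges stay weak under small perturbations, $R$ is upper semicontinuous in lengths and couplings.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
We show that every rooted graph with $\ind\Gamma\le1$ satisfies
\begin{equation}\label{eq:J}
J:=L-\pi(\kappa+1)-999a-35\Big(\frac1{10}-R\Big)\le0 .
\end{equation}
This implies the proposition. Indeed, contracting a cycle of a Neumann graph lowers $\kappa$ by at least $\frac12$. So contracting cycles shorter than $\frac15$ only increases $L-\pi\kappa$, and once none is left we have $R=\frac1{10}$.

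\emph{Step 1: a maximum exists.}
Take a counterexample to \eqref{eq:J} with the fewest edges. Whenever $J>0$, Theorem \ref{thm:coupled} gives $999a+35(\frac1{10}-R)<\pi$. Hence $R>\frac1{100}$ and $999a<10\pi R$, and so
\begin{equation}\label{eq:small}
\sqrt{1000}\,a<0.995R<\sin R .
\end{equation}

Let $e\ne e_0$ have $l_e<\frac1{100}$. We claim that $\Gamma/e$ can be chosen rooted, with $R$ reduced by at most $l_e$. If both ends of $e$ are at distance at least $R-l_e$ from $o$, the open ball of that radius is unchanged. Otherwise $e$ is an edge of the tree in (a), and we take its farther end as $w$ in Lemma \ref{lem:contract}. All surviving parents then stay strong, and the new open ball of radius $R-l_e$ lies in the contracted tree. This proves the claim. By minimality, $J\le36l_e$.

The lengths are therefore bounded below on $\{\ind\le1,\ J\ge\varepsilon\}$. As in Theorem \ref{thm:coupled}, $J$ attains a positive maximum on our discrete graph. We work at this maximum, where $a>0$ by Lemma \ref{lem:long}.

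\emph{Step 2: $R_*>\frac1{10}$.}
Designate the parents of the vertices in the open ball of radius $R$. Take $\alpha^\pm_{e_0}=1000$, and $\alpha_e^-=1$, $\alpha_e^+=36$ on the other edges. Admissible changes of the couplings do not decrease $R$. By (c), $J(\Gamma_t)\ge J(\Gamma)+t\Phi(\eta)$, so Lemma \ref{lem:first} provides a vector $F$. On $e_0$ it is a fixed vector times the cosine of the distance to the tip. Hence
\begin{equation}\label{eq:root}
\rho_{h_0}=1000\sin^2a<\sin^2R,\qquad P_{h_0}=1000\sin a\cos a>0 .
\end{equation}

Follow a shortest path from $o$ of length at most $R$, with arclength $y$. Put $\rho=|F|^2$ and $\Pi=\frac12\,d\rho/dy$. At a vertex, the values $P_h$ of the children have a common sign, by Lemma \ref{lem:first}, and their sum is the arriving value of $\Pi$. So passing a vertex multiplies $\Pi$ by a factor in $[0,1]$, which is zero if the child is weak. It multiplies $|F|$ by a coupling. As $|F'|\le6$, we get $|F|<0.1+0.6$ along the path. Therefore, inside edges,
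\begin{equation}\label{eq:convex}
\Pi'=\en_e-2\rho>0 .
\end{equation}

We claim that $\Pi>0$ at the end of every shortest path of length $R$. Otherwise $\Pi<0$ on $[0,R)$. The path then uses only strong children, $\rho$ is continuous, and $\Pi$ jumps only upwards. So $\rho''+4\rho\ge2$ in the sense of distributions. Integrating against $\frac12\sin2y$ gives
\[
\rho(0)\ge\sin^2R+\rho(R)\cos2R-\Pi(R)\sin2R\ge\sin^2R,
\]
contrary to \eqref{eq:root}.

The claim excludes both alternatives in (b) at distance $R$. A weak half-edge has $P_h=0$. Two arrivals at an interior point of an edge have opposite values of $\Pi$. Finally, $F$ is balanced at a vertex at distance $R$, so at most one half-edge there has $P_h<0$. Hence $R_*>R=\frac1{10}$.

\emph{Step 3: the contradiction.}
Now designate the parents of all vertices in the closed ball of radius $\frac1{10}$. Then $R$ is constant under small admissible deformations. So Lemma \ref{lem:first} gives a new $F$, of energy $1000$ on $e_0$ and one elsewhere. Relations \eqref{eq:root} and \eqref{eq:convex} hold as before.

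Let $I$ be the set of vertices having a designated parent with $P_h>0$. At all other vertices $F$ is balanced, so $c_v\le0$ there. Along a shortest path in the ball, $\Pi$ stays nonnegative once it is nonnegative. So $I$ spans a subtree $T$ containing $o$, on which $\rho$ decreases away from $o$. Thus $\rho<\frac1{100}$ and $\Pi'>0.98$ on $T$. The total increase of $\Pi$ over the edges of $T$ is at most $P_{h_0}<\frac{1000\pi}{999}$, so $T$ has length less than $4$.

For strong half-edges at vertices of $I$ put $x_h=|P_h|/\sqrt{\rho_h}$. At each such vertex, the value for the parent is the sum of the values for the strong children. Also $x_{h_0}=\sqrt{1000}\cos a>31$. By \eqref{eq:sin}, for $h\ne h_0$,
\[
|\gamma_h|=\arcsin\frac{x_h}{\sqrt{1+2W_e}},\qquad1+2W_e\le2 .
\]
So a strong child not belonging to $T$ has $\gamma_h\le-x_h/\sqrt2$. An edge $e$ of $T$, with child $h$ and parent $h'$, satisfies
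\[
\gamma_h+\gamma_{h'}\le l_e-\frac{x_h-x_{h'}}{\sqrt2}.
\]
If $x_h\ge x_{h'}$ this follows from $\arcsin'\ge1$, and otherwise from the last claim of Lemma \ref{lem:average}. Weak half-edges have $\gamma_h=0$. Adding up, the $x_h$ telescope, and
\[
\sum_{v\in I}c_v\le\gamma_{h_0}+4-\frac{31}{\sqrt2}<-\pi .
\]
Lemmata \ref{lem:average} and \ref{lem:nodal} now give $L<\pi(\kappa+1)$, which contradicts $J>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stower}, part {\rm(2)}]
Trees are covered by part (1), so let $\beta\ge1$. Let $\Gamma_0$ be a Neumann graph on $\G$ with positive lengths and $k_1=1$. We suppress vertices of degree two throughout. For $0\le j<999$, obtain $\Gamma_{j+1}$ from $\Gamma_j$ by removing a shortest leaf. Each step keeps $k_1\ge1$, lowers the number of leaves by one, and lowers $\kappa$ by $\frac12$.

Let $X_j$ be the value of $L-\pi(\kappa+1)$ on $\Gamma_j$, and let its longest leaf have length $\frac\pi2-a_j$. Then $a_{j+1}\le a_j$ and $X_{j+1}\ge X_j+a_j$. If some $a_j\le0$, the first such $j$ gives $X_0\le X_j\le0$, by Lemma \ref{lem:long}. Otherwise Proposition \ref{prop:stable} gives $X_0\le X_{999}-999a_{999}\le0$. By scaling and continuity, $k_1^{\sup}(\G)\le\pi(\beta+\frac{E_l}2)$.
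\end{proof}

\section{Graphs with two leaves\label{sec:counter}}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Put $\vartheta=\arctan\sqrt2$. Give length $\vartheta$ to both leaves and to the edges $uw$ and $uy$, and length $\pi$ to the parallel edges. Then $L=\pi\beta+4\vartheta$.

Let $f\in\D$ satisfy $f_y=-f_w$. Each parallel edge contributes a nonnegative amount to $Q(f)$, by Wirtinger's inequality for antiperiodic functions. On each other edge, the contribution with given values at $u,w,y$ is minimized by a solution of $f''=-f$. The leaves thus contribute at least $-(f_u^2+f_w^2)\tan\vartheta$. The edges $uw$ and $uy$ contribute at least
\[
\frac{(f_u^2+f_w^2)\cos\vartheta\mp2f_uf_w}{\sin\vartheta},
\]
respectively. Altogether $Q(f)\ge(2\cot\vartheta-\tan\vartheta)(f_u^2+f_w^2)=0$. Since this holds on a hyperplane, $k_1\ge1$, and the lower bound follows by scaling.

Now let $\beta=1$, and scale a supremizer so that $k_1=1$. It consists of two edges of lengths $l_1\le l_2$ joining $u$ and $w$, and leaves of lengths $t_u,t_w$. By the above and Theorem \ref{thm:main}, $2\pi<L\le3\pi$. All four lengths are positive, because stowers with at most one loop and two leaves have $k_1L\le2\pi$ \cite[Lemmata 8.1 and 8.5]{BL}. By Lemma \ref{lem:long}, $t_u,t_w<\frac\pi2$.

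Take $F$ of energy one from Lemma \ref{lem:first}. We have $F(u)\ne0$, and the derivative of $F$ into the leaf at $u$ is $F(u)\tan t_u$. The three derivatives at $u$ have equal norms and sum zero, so they meet at angles $\frac{2\pi}3$. On the two half-edges of the cycle, therefore, $P_h<0$ and $F'(h)$ is not parallel to $F(u)$. The same holds at $w$. An edge whose length is a multiple of $\pi$ has opposite values of $P$ at its ends. Hence $\sin l_1,\sin l_2\ne0$, and $F(u),F(w)$ are linearly independent.

The vertex condition at $u$ reads
\[
(\tan t_u-\cot l_1-\cot l_2)F(u)+\Big(\frac1{\sin l_1}+\frac1{\sin l_2}\Big)F(w)=0,
\]
and similarly at $w$. So $\sin l_2=-\sin l_1$, and $t_u=t_w=:t$ satisfies $\tan t=\cot l_1+\cot l_2>0$. Together with $l_1+l_2<3\pi$, this gives $l_2=l_1+\pi$, $l_1<\frac\pi2$ and $\tan t\tan l_1=2$. Then
\[
\tan(t+l_1)=-(\tan t+\tan l_1)\le-2\sqrt2=\tan2\vartheta .
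\]
Hence $t+l_1\le2\vartheta$, and $L=\pi+2(t+l_1)\le\pi+4\vartheta$.
\end{proof}

\section{Summary}

The supremal spectral gap of every graph lies between $\pi(\beta+\frac{E_l}2)$ and $\pi(\beta+\frac{E_l}2+1)$. The upper value is attained exactly by the leafless graphs with $b=\beta+1$. The lower value is attained by all graphs with at least $\min(\beta+2,1000)$ leaves. Between the two there are supremizers which are neither stowers nor mandarins.

These results do not give the exact supremum for every graph. Apart from the leafless graphs with $b=\beta+1$ and the graph $\G_1$, we have not determined it when $E_l<1000$ and $3b>2\beta+E_l+1$. All the counterexamples we know have exactly two leaves, which is the case where $\beta+\frac{E_l}2$ and $\beta+1$ coincide. We conjecture that \eqref{eq:conj} holds whenever $E_l\ne2$, and that $\pi\beta+4\arctan\sqrt2$ is the optimal bound when $E_l=2$.

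\appendix

\section{The angle sum at a Neumann vertex}

\begin{lem}\label{lem:angle}
If $F$ has energy one on all edges of a Neumann graph, then $c_v\le\frac\pi6(d_v-m_v)$ at every vertex.
\end{lem}

\begin{proof}
Let $\rho=|F(v)|^2$. If $d_v\le2$ or $\rho\in\{0,1\}$, then $c_v=0$. Otherwise put $x_h=P_h/\sqrt{\rho(1-\rho)}\in[-1,1]$. Then $\sum x_h=0$ and $\gamma_h=g_\rho(x_h)$, where
\[
g_\rho(x):=\arg\big(\sqrt\rho+\sqrt{1-\rho}\;e^{i\arcsin x}\big).
\]
Multiplying the two complex numbers shows that $g_\rho+g_{1-\rho}=\arcsin$. By the discussion following \eqref{eq:sin}, both summands are odd, and their ratios to $x$ increase on $(0,1]$. So both are superadditive on $[0,1]$. For $x,y\ge0$ with $x+y\le1$ we get
\begin{align*}
0\le g_\rho(x+y)-g_\rho(x)-g_\rho(y)&\le\arcsin(x+y)-\arcsin x-\arcsin y\\
&\le\arcsin(x+y)-2\arcsin\frac{x+y}2\le\frac\pi6 .
\end{align*}
This proves the lemma for $d_v=3$. For larger degrees choose two values with $x_hx_{h'}\le0$ and replace them by their sum, which lies in $[-1,1]$. By the case of three values, this lowers $\sum g_\rho(x_h)$ by at most $\frac\pi6$. Induction on the degree completes the proof.
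\end{proof}

\end{document}
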